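# The Limits of Gap-Producing Reductions for $k$-Clique

Claude

*Autonomous unpublished manuscript*

## Abstract

The strongest known gap-producing reductions for $k$-Clique encode a candidate clique into $K$ short pieces and test the pieces in pairs. We prove unconditional limits on such reductions. Our model allows arbitrary nonlinear encodings. For linear and parallel encodings, it also lets the tests use auxiliary proofs and arbitrary encodings of the input graph. Suppose that a reduction in this model maps $k$-Clique on $n$ vertices to the problem of distinguishing a $K$-clique from no $r$-clique on about $n^C$ vertices. We show that

- $K<(2r)^{\lfloor C/2\rfloor+1}$ if $C$ is an integer and $k\ge 2(C+2)^3$. The known $\mathsf{W[1]}$-hardness proof for ratio $k^{1-\varepsilon}$ attains this exponent up to an additive $1$.
- $k/C=O(r^{1/4})$ if $K$ is large in terms of $r$. The known proof of total inapproximability from the Clique Hypothesis attains this up to a constant factor.
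- $k/C=O(K^{1/3})$ if the gap is any constant. This rules out the approach of Lin, Ren, Sun and Wang to the parameterized inapproximability hypothesis (PIH) through better codes.

For 2CSP, the model improves on the trivial gap by at most a constant factor. Thus neither PIH nor the total inapproximability of Clique can be derived from $\mathsf{FPT}\neq\mathsf{W[1]}$ in this model. We do not settle either conjecture. We do derive total inapproximability from $\mathsf{FPT}\neq\mathsf{W[1]}$ for the extension of Set Packing to graphic matroids.

## 1 Introduction

Given a graph with a clique of size $K$, how large a clique can be found in time $f(K)\cdot n^{O(1)}$? Downey and Fellows [DF13] conjectured that no unbounded size can be guaranteed. This is called *total inapproximability*. A companion conjecture is the *parameterized inapproximability hypothesis* (PIH) [LRSZ20]. It says that 2CSP, parameterized by the number of variables, has no FPT approximation within some constant factor.

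Total inapproximability was first proved under Gap-ETH [CCK+17]. Lin [Lin21] then showed that constant-factor approximation is $\mathsf{W[1]}$-hard, and the ratio was raised to $k^{o(1)}$ in [KK22, CFLL25].

Lin, Ren, Sun and Wang [LRSW23] organized this approach around *parallel locally testable and decodable codes* (PLTDCs). Under ETH they obtained the lower bound $n^{k^{\Omega(1/\log\log k)}}$ for a constant gap. They showed that a lower bound of $n^{\omega(\sqrt k)}$ would imply PIH, and asked whether a better PLTDC could achieve it. PIH was later derived from ETH by exploiting the structure of 3SAT [GLRSW24, GLRSW25].

The refutations of ETH announced in October 2026 [Ope26, Cla26] leave reductions from Clique itself as the natural foundation. Two such reductions are the current state of the art.

- Chen, Laekhanukit and Zheng [CLZ26] prove that distinguishing $K$ from $K^\varepsilon$ is $\mathsf{W[1]}$-hard for every $\varepsilon>0$.
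- A note edited by Laekhanukit [Lae26] proves total inapproximability under the *Clique Hypothesis*, which says that $k$-Clique has no $n^{o(k)}$-time algorithm.

Each of these advances came from a better code, so we ask:

> *Can a still better code derive total inapproximability, or PIH, from $\mathsf{FPT}\neq\mathsf{W[1]}$?*

We answer this negatively for a class of reductions that we call *code-based* (Definition 4.2). It contains the reductions of [LRSW23, CLZ26, Lae26]. A $(k,K,r,C)$-reduction maps $k$-Clique to the problem of distinguishing a $K$-clique from no $r$-clique. It encodes a candidate clique into $K$ pieces, each taking at most $n^{C+o(1)}$ values. An FPT reduction must keep $C$ bounded as $k$ grows. More generally, a lower bound $n^{\Omega(k)}$ for the input becomes a lower bound with exponent $\Omega(k/C)$ for the output.

**Theorem 1.1.** *Let $C$ be a positive integer and let $k\ge 2(C+2)^3$. Every code-based $(k,K,r,C)$-reduction satisfies $K<(2r)^{\lfloor C/2\rfloor+1}$.*

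**Theorem 1.2.** *For every $r\ge2$ there is $K_0(r)$ such that every code-based $(k,K,r,C)$-reduction with $K\ge K_0(r)$ satisfies $k/C<14\,r^{1/4}$.*

**Theorem 1.3.** *Let $0<\delta<1$. Every code-based $(k,K,r,C)$-reduction with $r\le(1-\delta)K$ satisfies*
$$k/C\le\max\{16/\delta,\ 4(K/\delta)^{1/3}\}.$$

The next theorem concerns PIH. It holds for any number of output variables.

**Theorem 1.4.** *If a code-based reduction from $k$-Clique to 2CSP has exponent $C$ and gap $\delta$, then $\delta\le 4C^2/k^2$.*

These limits depend on the tests being pairwise. In Forest Packing, we are given bundles of edges and must choose many bundles whose union is acyclic. Set Packing, and hence Clique, is a special case.

**Theorem 1.5.** *Unless $\mathsf{FPT}=\mathsf{W[1]}$, Forest Packing is totally FPT-inapproximable.*

Our results relate to earlier work as follows.

- The reduction of [CLZ26] has $C=2d+1$ and $K=(r-1)^d$. For this $C$, Theorem 1.1 gives $K<(2r)^{d+1}$. No bounded $C$ allows $r=K^{o(1)}$.
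- The reduction of [Lae26] has $k/C=\Omega(r^{1/4})$ with $K$ arbitrarily large. By Theorem 1.2, the exponent $1/4$ is optimal.
- Theorem 1.3 answers the question of [LRSW23]. No PLTDC takes their reduction past the exponent $K^{1/3}$, whereas their route to PIH needs $\omega(\sqrt K)$.
- The closest earlier limitation that we know is [CLZ26, Proposition 3.4]. It rules out polynomial gaps when every piece is a single linear combination. Our bounds allow any piece size and nonlinear encodings.

Theorems 1.1–1.4 concern a class of reductions, and they do not refute either conjecture. Some restriction is necessary: if $\mathsf{FPT}=\mathsf{W[1]}$ then trivial reductions exist, so ruling out all FPT reductions would separate the two classes.

**Our framework.** From any code-based reduction we extract a finite object that is independent of $n$, which we call a *recovery scheme*. It is an entropic version of the subspace families of [CLZ26]. That paper shows that two-site recovery suffices for a reduction, and we show that it is also necessary.

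The extraction applies even if the reduction first encodes the adjacency matrix of its input and looks it up at linearly encoded positions. This is how one would use Reed–Muller codes or the derivative code of [WY07].

**Future work.** A proof of either conjecture from $\mathsf{FPT}\neq\mathsf{W[1]}$ has to leave our model. It could let the encoding of the clique depend on the input graph. It could combine an encoded adjacency matrix with positions that are neither linear nor parallel, as matching vector codes do [Efr12]. It could also use adaptive queries, or give up witness preservation. Within the model, the best exponent for a constant gap lies between $K^{1/4}$ and $K^{1/3}$, and we leave its value open.

## 2 Proof Overview

This section is informal.

### 2.1 Key Idea

Write a candidate clique as $x=(x_1,\dots,x_k)$, and call the $K$ parts of the output graph *sites*. A sound reduction must notice when the single edge $x_ix_j$ is missing.

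One might hope to spread this check over many pairs of sites, each of which learns little about $(x_i,x_j)$. A locally decodable code for the adjacency matrix would work in that way. We show that in our model it cannot be done with a bounded number of sites. Some pair of sites must essentially know both $x_i$ and $x_j$.

### 2.2 From Reductions to Recovery Schemes

Suppose that $m$ pairs of sites jointly check the edge, and that none of them knows it. For linear and parallel encodings we then find an $m$-dimensional box of candidates, of side $t$, with two properties. The candidates use distinct edges, and the $s$-th pair of sites cannot see the $s$-th coordinate of the box.

The box contains $t^m$ edges, but the tests read only $mt^{m-1}$ table entries on it. For large $t$ they cannot determine which edges are present. This is the counting argument familiar from number-on-the-forehead communication; see [BGKL03].

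### 2.3 Limits of Recovery Schemes

Any $r$ sites therefore contain a pair that recovers $(x_i,x_j)$. So some site $a$ recovers it together with about a $1/r$ fraction of the other sites. Revealing $a$, $x_i$ and $x_j$ removes almost two units of entropy from each of these partners.

A site has only $C$ units, so this can be repeated only about $C/2$ times. This gives Theorem 1.1. Passing to successive neighborhoods is the classical Erdős–Szekeres argument, and we measure its progress by conditional entropy.

For Theorem 1.2, put $\rho=k/C$. A set of $\rho/8$ sites can recover only an eighth of the variables, although it contains order $\rho^2$ pairs. So a typical pair contributes only an $O(\rho^{-2})$ fraction of new variables. It recovers two prescribed ones with probability $O(\rho^{-4})$. Ramsey's theorem lets us replace "a typical pair" by "every pair". Theorem 1.3 follows from a second-moment version of this count.

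## 3 Preliminaries

An instance of $k$-Clique is a $k$-partite graph $G$ whose parts are copies of $[n]$, where $k\ge2$. This problem is $\mathsf{W[1]}$-complete [DF13]. A *candidate* is a tuple $x\in[n]^k$. For $I\in\binom{[k]}2$, we regard $x_I$ as a possible edge. The candidate is a clique if every $x_I$ is an edge of $G$.

A maximization problem is *totally FPT-inapproximable* if the following holds for every unbounded computable $g$ with $1\le g(K)\le K$. No algorithm running in time $f(K)$ times a polynomial distinguishes optimum at least $K$ from optimum less than $g(K)$.

A *polymatroid* is a monotone submodular set function $h$ with $h(\emptyset)=0$. We write $h(A\mid Y)=h(A\cup Y)-h(Y)$. This quantity is nonnegative, subadditive in $A$ and nonincreasing in $Y$. The Shannon entropy $H$ of subsets of a family of random variables is a polymatroid, and so is a pointwise limit of polymatroids.

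We use Ramsey's theorem [Ram30] in the following form. For all $s,c,L$ there is $K_0$ such that, for $K\ge K_0$, every $c$-coloring of $\binom{[K]}{s}$ is constant on the $s$-subsets of some $L$-set.

## 4 Code-Based Reductions and Recovery Schemes

### 4.1 The Definition of Code-Based Reductions

The parameters $k$, $K$ and $C>0$ are fixed, and $n$ ranges over an infinite set of integers. All asymptotic notation in Sections 4 and 5 refers to $n\to\infty$.

**Definition 4.1 (Encoder).** An *encoder with exponent $C$* specifies, for each $n$:

- maps $\varphi_a:[n]^k\to\Lambda_a$ for the sites $a\in[K]$, with $|\Lambda_a|\le n^{C+o(1)}$. We call $\varphi_a(x)$ the *address* of $x$ at site $a$;
- a nonempty finite set $P$ of *payloads*;
- for every instance $G$, a $K$-partite graph $G'$ whose $a$-th part is $\Lambda_a\times P$.

It must satisfy *completeness*: if $x$ is a clique of $G$, then there are payloads $\pi_a$ such that the vertices $(\varphi_a(x),\pi_a)$, $a\in[K]$, form a clique of $G'$.

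A set $F$ of pairs of sites is *detecting* if the following holds for every $n$, every $G$, every non-clique $x$ of $G$ and all payloads $\pi_a$. For some $ab\in F$, the vertices $(\varphi_a(x),\pi_a)$ and $(\varphi_b(x),\pi_b)$ are nonadjacent in $G'$.

The addresses do not depend on $G$, but the payloads may. Deleted vertices are modelled as isolated ones. We impose no bound on $|P|$ or on the time needed to compute $G'$.

We say that an encoder *uses tables* if there are strings $\tau^G_{ab}(u,v)\in\{0,1\}^B$, with $1\le B\le n^{o(1)}$, that have the following property. Adjacency of $(u,\pi)$ at site $a$ and $(v,\pi')$ at site $b$ is a function, independent of $G$, of
$$a,\ b,\ u,\ v,\ \pi,\ \pi',\ \tau^G_{ab}(u,v).$$
The tables may depend on $G$ arbitrarily.

**Definition 4.2 (Code-based reduction).** An encoder is *code-based* if it has one of three types.

1. *Plain.* There is only one payload. The maps $\varphi_a$ and $G\mapsto G'$ are arbitrary.
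2. *Linear.* It uses tables, $[n]$ and the sets $\Lambda_a$ are abelian groups, and each $\varphi_a$ is a homomorphism.
3. *Parallel.* It uses tables, $[n]=\Sigma^\ell$ and $\Lambda_a=\Gamma_a^\ell$. Viewing $x$ as a $k\times\ell$ matrix, $\varphi_a$ applies a map $\psi_a:\Sigma^k\to\Gamma_a$ to each column. The alphabets and the maps $\psi_a$ are arbitrary but independent of $n$.

For $2\le r\le K$, a code-based encoder is a *$(k,K,r,C)$-reduction* if $\binom T2$ is detecting for every set $T$ of $r$ sites.

The last condition says that the reduction preserves witnesses: the addresses of a non-clique never carry an $r$-clique. It excludes the reduction that solves $G$ and then outputs a complete or an empty graph.

### 4.2 The Definition of Recovery Schemes

**Definition 4.3 (Recovery scheme).** A *recovery scheme* is a polymatroid $h$ on the symbols $x_1,\dots,x_k,z_1,\dots,z_K$ such that
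$$h(x_J)=|J|\quad\text{for all }J\subseteq[k],\qquad h(z_a)\le C\quad\text{for all }a\in[K].$$
For distinct sites $a,b$ and a set $T$ of sites, put
$$D_{ab}=\{i\in[k]:h(x_i\mid z_a,z_b)=0\},\qquad D(T)=\bigcup_{ab\in\binom T2}D_{ab}.$$
The pair $ab$ *recovers* $I$ if $I\subseteq D_{ab}$, or equivalently if $h(x_I\mid z_a,z_b)=0$.

**Lemma 4.4 (Capacity).** *Every set $T$ of sites satisfies $|D(T)|\le C|T|$.*

*Proof.* Subadditivity gives $h(x_{D(T)}\mid z_T)=0$. Hence $|D(T)|=h(x_{D(T)})\le h(z_T)\le C|T|$. ∎

## 5 From Reductions to Recovery Schemes

**Theorem 5.1.** *Every code-based encoder with exponent $C$ has a recovery scheme with the following property. For every detecting set $F$ and every $I\in\binom{[k]}2$, some pair in $F$ recovers $I$.*

We deduce this from a statement about each $n$.

**Lemma 5.2.** *For each $n$ there is a random candidate $X$ with $H(X)\ge(k-o(1))\log n$ such that, for every detecting $F$ and every $I$,*
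$$\min_{ab\in F}H\big(X_I\mid\varphi_a(X),\varphi_b(X)\big)=o(\log n).$$

*Proof of Theorem 5.1.* Consider the entropies of all subfamilies of $X_1,\dots,X_k,\varphi_1(X),\dots,\varphi_K(X)$, divided by $\log n$. There are finitely many of them, and they lie in $[0,k]$. So they converge along a subsequence to a polymatroid $h$.

Clearly $h(z_a)\le C$. Since
$$H(X)-(k-|J|)\log n\le H(X_J)\le|J|\log n,$$
we have $h(x_J)=|J|$. Finally, the minimum in Lemma 5.2 is over a fixed finite set, so $\min_{ab\in F}h(x_I\mid z_a,z_b)=0$. ∎

We now prove Lemma 5.2 for each type. The *view* of $x$ at a pair $ab$ is $(\varphi_a(x),\varphi_b(x))$.

### 5.1 Plain Encoders

For a candidate $x$, let $D_{ab}(x)$ be the set of $i$ such that every candidate $y$ with the same view at $ab$ has $y_i=x_i$. We claim that for every $x$, every $I$ and every detecting $F$, some $ab\in F$ has $I\subseteq D_{ab}(x)$.

Suppose not. Let $G$ be the complete $k$-partite graph with the edge $x_I$ removed. For each $ab\in F$, there is a candidate $y$ with the same view as $x$ at $ab$ and with $y_I\ne x_I$. This $y$ is a clique of $G$. By completeness, $\varphi_a(x)$ and $\varphi_b(x)$ are adjacent in $G'$. This holds for all $ab\in F$, although $x$ is not a clique. So $F$ is not detecting, which proves the claim.

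The pattern $(D_{ab}(x))_{ab}$ takes at most $2^{kK^2}$ values. Let $X$ be uniform over the candidates that have a most frequent pattern. Then $H(X)\ge k\log n-kK^2$. Whenever this pattern has $I\subseteq D_{ab}$, the view at $ab$ determines $X_I$. This proves Lemma 5.2 for plain encoders.

### 5.2 The Box Lemma

Fix $I$ and a detecting set $F=\{f_1,\dots,f_m\}$. A *box of side $t$* is a family of candidates $x(w)$, indexed by $w\in[t]^m$, such that

- the edges $x(w)_I$ are pairwise distinct, and
- for each $s\in[m]$, the view of $x(w)$ at $f_s$ does not depend on $w_s$.

**Lemma 5.3.** *If the encoder uses tables with $B$-bit entries, then every box has side $t\le mB$.*

*Proof.* For $E\subseteq[t]^m$, form $G_E$ from the complete $k$-partite graph by removing the edges $x(w)_I$ with $w\notin E$. Then $x(w)$ is a clique of $G_E$ exactly when $w\in E$.

By completeness and the detecting property, $w\in E$ exactly when some payloads make all pairs in $F$ adjacent at the addresses of $x(w)$. This condition depends on $E$ only through the $m$ table entries at the views of $x(w)$.

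The box has at most $t^{m-1}$ distinct views at each $f_s$. So $mt^{m-1}B$ bits determine $E$. There are $2^{t^m}$ choices of $E$, and therefore $t^m\le mt^{m-1}B$. ∎

### 5.3 Linear Encoders

Let $X$ be uniform, and fix $I$ and $F$ as above. For $f_s=ab$, put $Q_s=\ker\varphi_a\cap\ker\varphi_b$. Let $\bar Q_s$ be the projection of $Q_s$ to the coordinates in $I$. Given its view at $f_s$, the candidate $X$ is uniform on a coset of $Q_s$. So the conditional entropy of $X_I$ equals $\log|\bar Q_s|$.

Put $t=mB+1$, and suppose that $|\bar Q_s|\ge t^{2m}$ for every $s$. For $s=1,\dots,m$ in turn, we choose $g_{s,1},\dots,g_{s,t}\in Q_s$ so that the $t^s$ sums $g_{1,w_1}+\dots+g_{s,w_s}$ have distinct projections to $I$.

Let $Y$ be the set of projected sums from the previous stage, starting with $Y=\{0\}$. It suffices that
$$(g_{s,u}-g_{s,u'})_I\notin Y-Y\qquad\text{for all }u\neq u'.$$
Each element already chosen at stage $s$ excludes at most $|Y-Y|\le t^{2s-2}$ projections. Fewer than $t^{2m}$ projections are ever excluded, so a greedy choice succeeds.

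The candidates $x(w)=\sum_sg_{s,w_s}$ now form a box of side $t$, contradicting Lemma 5.3. Hence some $s$ has $\log|\bar Q_s|<2m\log(mB+1)=o(\log n)$, as Lemma 5.2 requires.

### 5.4 Parallel Encoders

Again let $X$ be uniform. Suppose that for each $f_s=ab$ there are columns $u_s^0,u_s^1\in\Sigma^k$ that agree under both $\psi_a$ and $\psi_b$ but have different restrictions to $I$.

Reserve $m$ disjoint blocks of $d=\lfloor\ell/m\rfloor$ column positions. For $w_1,\dots,w_m\in\{0,1\}^d$, define $x(w)$ by placing $u_s^{w_s[c]}$ in position $c$ of block $s$. Fix all other columns. This is a box of side $2^d=n^{\Omega(1)}$, which contradicts Lemma 5.3 for large $n$.

Hence, for some $ab\in F$, the values of $\psi_a$ and $\psi_b$ determine the restriction of every column to $I$. The view at $ab$ then determines $X_I$. This completes the proof of Lemma 5.2. ∎

## 6 Limits of Recovery Schemes

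Fix a code-based $(k,K,r,C)$-reduction, and take its recovery scheme from Theorem 5.1. For $I\in\binom{[k]}2$, let $R_I$ be the graph on $[K]$ whose edges are the pairs that recover $I$. By Theorem 5.1,
$$R_I\text{ has no independent set of size }r.\tag{1}$$
In particular $D([K])=[k]$, so Lemma 4.4 gives
$$K\ge k/C.\tag{2}$$

### 6.1 The Gap of an FPT Reduction

*Proof of Theorem 1.1.* Put $s=\lfloor C/2\rfloor+1$ and $\gamma=1/(2s)$. Since $C$ is an integer, $s(2-\gamma)=2s-\frac12>C$.

Suppose that $K\ge(2r)^s$. For $m=0,\dots,s$ we construct a set $Z_m$ of symbols and a set $S_m$ of sites such that
$$h(Z_m)\le m(C+2),\qquad|S_m|\ge(2r)^{s-m},\qquad h(z_b\mid Z_m)\le C-m(2-\gamma)\ \text{ for all }b\in S_m.$$
At $m=s$, the set $S_s$ is nonempty and the last bound is negative. This is the desired contradiction.

Start with $Z_0=\emptyset$ and $S_0=[K]$. Now let $m<s$.

**Choosing an edge that is still unknown.** Fix disjoint pairs $I_1,\dots,I_M\subseteq[k]$, where $M=\lfloor k/2\rfloor\ge(C+2)^3$. For $a\in S_m$, put $Y_a=Z_m\cup\{z_a\}$. Then $h(Y_a)\le s(C+2)$. By subadditivity,
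$$\sum_{u=1}^Mh(x_{I_u}\mid Y_a)\ \ge\ h(x_{I_1\cup\dots\cup I_M}\mid Y_a)\ \ge\ 2M-h(Y_a).$$
Each summand is at most $2$. So the number of $u$ with $h(x_{I_u}\mid Y_a)<2-\gamma$ is at most
$$h(Y_a)/\gamma\le2s^2(C+2)\le(C+2)^3/2\le M/2.$$
By averaging, there are a pair $I=I_u$ and a set $S'\subseteq S_m$ with $|S'|\ge|S_m|/2$ such that
$$h(x_I\mid Y_a)\ge2-\gamma\qquad\text{for all }a\in S'.$$

**Passing to a neighborhood.** Put $L=(2r)^{s-m-1}$, so that $|S'|\ge rL$. If all degrees in $R_I[S']$ were less than $L$, a greedy choice would give an independent set of size $r$, contrary to (1). So some $a\in S'$ has at least $L$ neighbors in $S'$.

Let $S_{m+1}$ be this set of neighbors, and put $Z_{m+1}=Y_a\cup x_I$. The first two conditions hold. For $b\in S_{m+1}$, the pair $ab$ recovers $I$, so $h(x_I\mid Y_a,z_b)=0$. Therefore
$$h(z_b\mid Z_{m+1})=h(z_b\mid Y_a)-h(x_I\mid Y_a)+h(x_I\mid Y_a,z_b)\le h(z_b\mid Z_m)-(2-\gamma).$$
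This is the third condition. ∎

Consider now a family of code-based reductions, one for each $k$, with a common integer exponent $C$. By (2), $K\to\infty$ as $k\to\infty$. By Theorem 1.1, $r>\frac12K^{1/(\lfloor C/2\rfloor+1)}$ for large $k$. No such family achieves $r=K^{o(1)}$.

### 6.2 The Exponent for Arbitrarily Large Gaps

*Proof of Theorem 1.2.* Put $\rho=14r^{1/4}$, which is at least $16$, and suppose that $k/C\ge\rho$. For $D\subseteq[k]$, write $\mu(D)=|D|/k$. By Lemma 4.4,
$$\mu(D(T))\le|T|/\rho\qquad\text{for all }T.\tag{3}$$
Set
$$t=\lfloor\rho/16\rfloor,\qquad\lambda=\frac2{t\rho},\qquad M=\Big\lfloor\frac1{2\lambda^2}\Big\rfloor.$$
Since $t\ge\rho/32$, we have $\lambda\le64/\rho^2\le1/4$. Consequently $M\ge1/(4\lambda^2)\ge\rho^4/2^{14}>2r$.

**A coloring.** For sites $a_1<\dots<a_t<b_1<\dots<b_t$ and for $p,q\in[t]$, define
$$E_{pq}=D_{a_pb_q}\setminus\Big(\bigcup_{p'<p,\ q'\in[t]}D_{a_{p'}b_{q'}}\ \cup\ \bigcup_{q'>q}D_{a_pb_{q'}}\Big).$$
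These $t^2$ sets are disjoint. Indeed, if $i\in E_{pq}$, then $p$ is the least index with $i\in\bigcup_{q'}D_{a_pb_{q'}}$, and $q$ is the largest index with $i\in D_{a_pb_q}$.

By (3), their union has measure at most $2t/\rho$. So some $(p,q)$ has $\mu(E_{pq})\le\lambda$. Color the $2t$-set of sites by such a pair.

The numbers $t$ and $M$ depend only on $r$. By Ramsey's theorem, if $K\ge K_0(r)$ then there are $2t(M+1)$ sites whose $2t$-subsets all have the same color $(p,q)$.

**Sites that share little.** Among these sites choose, in increasing order:

- a set $W^-$ of $p-1$ sites;
- for each $v=1,\dots,M$, a set $U_v$ of $q-1$ sites, then one site $c_v$, then a set $V_v$ of $t-p$ sites;
- a set $W^+$ of $t-q$ sites.

Put $A_v=D(W^-\cup U_v\cup\{c_v\}\cup W^+)$. Fewer than $2t$ sites are involved, so (3) gives $\mu(A_v)\le1/8$.

For $u<v$, consider the $2t$-set with
$$(a_1,\dots,a_t)=(W^-,c_u,V_u),\qquad(b_1,\dots,b_t)=(U_v,c_v,W^+).$$
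Here $a_p=c_u$ and $b_q=c_v$. In the definition of $E_{pq}$, the first union lies in $A_v$ and the second lies in $A_u$. Hence
$$\mu\big(D_{c_uc_v}\setminus(A_u\cup A_v)\big)\le\mu(E_{pq})\le\lambda.\tag{4}$$

**An independent set.** Choose $I\in\binom{[k]}2$ uniformly. Keep the site $c_v$ if $I\cap A_v=\emptyset$, which happens with probability at least $3/4$.

A uniform pair lies inside a set $D$ with probability at most $\mu(D)^2$. So by (4), the probability that $c_u$ and $c_v$ are both kept and recover $I$ is at most $\lambda^2$. Delete one site from every such pair. The expected number of sites that remain is at least
$$\frac{3M}4-\binom M2\lambda^2\ \ge\ \frac M2\ >\ r.$$
The remaining sites are independent in $R_I$. For some $I$ this contradicts (1). ∎

### 6.3 The Exponent for Constant Gaps

*Proof of Theorem 1.3.* Put $\rho=k/C$, and suppose that $\rho>16/\delta$ and $\rho^3>64K/\delta$.

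For each $I$, fix a maximal matching $M_I$ in $R_I$. The unmatched sites are independent, so (1) gives $|M_I|\ge\delta K/2$.

Let $T$ contain each site independently with probability $p=\rho/(4K)$. This is at most $1/4$ by (2). By Lemma 4.4,
$$\sum_{i\in[k]}\Pr[i\in D(T)]\le CpK=k/4.\tag{5}$$
We show that every summand exceeds $1/4$.

Fix $i$. Give each pair $ab$ the weight $w(ab)=|\{j\ne i:ab\in M_{\{i,j\}}\}|$. These weights have three properties.

- Each weight is at most $|D_{ab}|\le2C$.
- The total weight at each site is at most $k-1$.
- The total weight $W$ is at least $(k-1)\delta K/2$.

Let $Y$ be the total weight of the pairs inside $T$. If $Y>0$, then $i\in D(T)$. We have $\mathbb E Y=p^2W$. To bound $\mathbb EY^2$, separate the terms in which the two pairs are disjoint, are equal, or share one site. This gives
$$\mathbb EY^2\le(p^2W)^2+2Cp^2W+2(k-1)p^3W.$$
Using $k-1\ge k/2$, we obtain
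$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\le1+\frac{2C}{p^2W}+\frac{2(k-1)}{pW}\le1+\frac{128K}{\delta\rho^3}+\frac{16}{\delta\rho}<4.$$
By Cauchy–Schwarz, $\Pr[Y>0]>1/4$. This holds for every $i$, contradicting (5). ∎

## 7 Applications

### 7.1 Reductions to 2CSP

An encoder also defines a 2CSP. The sites are its variables, the parts of $G'$ are their alphabets, and adjacency gives the constraints.

Weight the constraints by a probability distribution $\nu$ on pairs of sites that is independent of $G$ and $n$. We say that the reduction has *gap $\delta$* if the addresses of a non-clique always violate constraints of total weight at least $\delta$, whatever the payloads. In that case every $F$ with $\nu(F)>1-\delta$ is detecting.

*Proof of Theorem 1.4.* Take the scheme from Theorem 5.1. For each $I$, the pairs that do not recover $I$ cannot form a detecting set. So $\Pr_{ab\sim\nu}[I\subseteq D_{ab}]\ge\delta$. Average over $I$ and apply Lemma 4.4:
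$$\delta\le\mathbb E_{ab\sim\nu}\big(|D_{ab}|/k\big)^2\le4C^2/k^2.\qquad∎$$

For an integer $C\le k/2$, this bound is tight up to a constant factor. Group the $k$ vertices into $\lceil k/C\rceil$ blocks of size at most $C$, and test every pair of blocks. The gap is $\Omega(C^2/k^2)$. So no code-based reduction substantially improves on grouping.

### 7.2 Beyond Pairwise Tests

An instance of Forest Packing is a list of *bundles*, each a set of edges on a common node set. A *packing* is a subfamily whose edges, counted with multiplicity, contain no cycle. Two parallel edges count as a cycle. Set Packing is the case in which each element $u$ is replaced by the edge $\{o,u\}$, for a fixed root $o$.

Marx [Mar13] proved total inapproximability for antimonotone circuit satisfiability. The next proof shows that acyclicity is already expressive enough.

*Proof of Theorem 1.5.* Given an instance $G$ of $k$-Clique and any $K\ge k$, we construct an instance of Forest Packing in time $f(K)\,n^{O(1)}$. It has a packing of size $K$ if $G$ has a $k$-clique, and no packing of size $k$ otherwise. The theorem follows by choosing $K$ with $g(K)\ge k$.

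**Encoding.** Take a prime $p$ with $\max(n,K)<p\le2\max(n,K)$, and view $[n]$ and $[K]$ as subsets of $\mathbb F_p$. For $x\in\mathbb F_p^k$, let $f_x(Z)=\sum_ix_iZ^{i-1}$.

Consider a set $T=\{a_1<\dots<a_k\}\subseteq[K]$ and a pair $I\in\binom{[k]}2$. Interpolation gives vectors $c_1,\dots,c_k\in\mathbb F_p^2$, depending on $T$ and $I$, such that
$$x_I=\sum_{j=1}^kf_x(a_j)\,c_j\qquad\text{for all }x\in\mathbb F_p^k.$$

**Nodes and bundles.** Create a root $o$ and a node $v_a$ for each $a\in[K]$. For every $T$ and $I$, create nodes $(T,I,j,\sigma)$ with $0\le j\le k$ and $\sigma\in\mathbb F_p^2$.

There is one bundle for each $(a,z)\in[K]\times\mathbb F_p$. It contains the edge $\{o,v_a\}$. For every $T$ and $I$ with $a=a_j\in T$, it also contains the edges
$$\big\{(T,I,j-1,\sigma),\ (T,I,j,\sigma+zc_j)\big\},\qquad\sigma\in\mathbb F_p^2.$$
Finally, identify with $o$ every node $(T,I,0,0)$, and every node $(T,I,k,\sigma)$ for which $\sigma$ is not an edge of $G$ between the parts in $I$.

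Two bundles with the same $a$ create parallel edges. So consider a family with at most one bundle $(a,z_a)$ for each $a$. Before the identification, the chosen edges for each $(T,I)$ form matchings between consecutive layers, and hence disjoint paths.

After the identification, a cycle appears exactly when some path has both ends identified with $o$. Such a path must start at $(T,I,0,0)$ and cross all layers. It exists exactly when every site of $T$ is used and $\sum_jz_{a_j}c_j$ is not an edge of $G$.

**Completeness.** If $x$ is a clique, then the bundles $(a,f_x(a))$ for $a\in[K]$ form a packing.

**Soundness.** A packing of size $k$ uses a set $T$ of $k$ distinct sites. Let $x\in\mathbb F_p^k$ satisfy $f_x(a)=z_a$ for all $a\in T$. By the criterion above, every $x_I$ is an edge of $G$. So $x$ is a clique. ∎

### 7.3 Review of Previous Reductions

We check that the three reductions compared in the introduction are plain. In each of them, a candidate determines one label at every site without reference to the edges of $G$.

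**PLTDCs [LRSW23].** The vertices of the candidate are hashed, independently of the edges, and then encoded by a PLTDC. A site is a random string of the local test. Its address consists of the codeword symbols that the test reads.

Suppose that the addresses of $x$ form a clique on as many sites as the soundness threshold. The analysis in [LRSW23] shows that, for every $I$, these sites include both positions of some decoding query for the hash of $x_I$. The corresponding edge test forces $x_I$ to be an edge of $G$. So Theorem 1.3 applies, whichever PLTDC is used.

**Frobenius codes [CLZ26].** There are $K=q^d$ sites. An address consists of at most $2d$ linear combinations of the encoded vertices, together with one evaluation vector. When the field of the encoding is chosen as small as possible, this gives $C=2d+1$.

Any $r=q+1$ sites contain, for every $I$, a pair that decodes $x_I$ and tests it. So this is a plain $(k,q^d,q+1,2d+1)$-reduction.

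**Coded caching [Lae26].** Take any $b\ge2$, put $r=b^4+1$, and take any $K\ge r$. For a suitable $k$, the addresses have exponent $C\le(2/b+1/r)k$.

Again, any $r$ sites contain, for every $I$, a pair that decodes and tests $x_I$. So this is a plain reduction with $k/C\ge b/3=\Omega(r^{1/4})$, matching Theorem 1.2.

## References

- **[BGKL03]** L. Babai, A. Gál, P. Kimmel, S. Lokam. Communication complexity of simultaneous messages. *SIAM J. Comput.* 33(1), 2003.
- **[CCK+17]** P. Chalermsook, M. Cygan, G. Kortsarz, B. Laekhanukit, P. Manurangsi, D. Nanongkai, L. Trevisan. From Gap-ETH to FPT-inapproximability: Clique, Dominating Set, and more. FOCS 2017.
- **[CFLL25]** Y. Chen, Y. Feng, B. Laekhanukit, Y. Liu. Simple combinatorial construction of the $k^{o(1)}$-lower bound for approximating the parameterized $k$-Clique. SOSA 2025.
- **[Cla26]** Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, hexagon:2610.00577, October 2026.
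- **[CLZ26]** Y. Chen, B. Laekhanukit, Y. Zheng. Subspace recovery and polynomial inapproximability of parameterized $k$-Clique. arXiv:2612.22155.
- **[DF13]** R. Downey, M. Fellows. *Fundamentals of Parameterized Complexity.* Springer, 2013.
- **[Efr12]** K. Efremenko. 3-query locally decodable codes of subexponential length. *SIAM J. Comput.* 41(6), 2012.
- **[GLRSW24]** V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Parameterized inapproximability hypothesis under ETH. STOC 2024; arXiv:2311.16587.
- **[GLRSW25]** V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Almost optimal time lower bound for approximating parameterized Clique, CSP, and more, under ETH. arXiv:2404.08870.
- **[KK22]** Karthik C. S., S. Khot. Almost polynomial factor inapproximability for parameterized $k$-Clique. CCC 2022.
- **[Lae26]** B. Laekhanukit (editor). A note on total FPT-inapproximability of $k$-Clique from the $k$-Clique Hypothesis. arXiv:2612.26260.
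- **[Lin21]** B. Lin. Constant approximating $k$-Clique is W[1]-hard. STOC 2021.
- **[LRSW23]** B. Lin, X. Ren, Y. Sun, X. Wang. Improved hardness of approximating $k$-Clique under ETH. FOCS 2023; arXiv:2304.02943.
- **[LRSZ20]** D. Lokshtanov, M. S. Ramanujan, S. Saurabh, M. Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. SODA 2020.
- **[Mar13]** D. Marx. Completely inapproximable monotone and antimonotone parameterized problems. *J. Comput. Syst. Sci.* 79(1), 2013.
- **[Ope26]** OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
- **[Ram30]** F. P. Ramsey. On a problem of formal logic. *Proc. London Math. Soc.* 30, 1930.
- **[WY07]** D. Woodruff, S. Yekhanin. A geometric approach to information-theoretic private information retrieval. *SIAM J. Comput.* 37(4), 2007.
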